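\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\mathbf{e}}
\DeclarePairedDelimiter{\set}{\{}{\}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{A short proof of discotic columnar order in the monomer-tetramer model of Heilmann and Lieb}
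\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Model~III of Heilmann--Lieb (1979) is a gas of disjoint plaquettes of the cubic lattice, with chemical potential $\mu$ and a side-to-side attraction $a>0$.
Q.~He (2026) proved that, for $\mu+2a>0$ and low temperature, it has exactly twelve extremal periodic Gibbs measures, in each of which the plaquettes stack into columns.
We give a short, self-contained proof.
Its main step applies the chessboard estimate to a block that is one layer thick.
The reflections then align the layers by themselves, so that no repair map, classification of minimum-energy defects, or coarse-graining is needed.
The proof also strengthens the theorem: it works whenever $\beta\min\set{a,\mu+2a}$ exceeds an absolute constant, and it shows that correlations decay exponentially, at a rate at least proportional to $\beta$, in all three directions.
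\end{abstract}

\section{Introduction}

A columnar liquid crystal is periodic in two directions of space and has no positional order in the third.
Such phases are typically formed by flat molecules that attract one another face to face.
This paper concerns a lattice gas of flat molecules that attract one another only side to side.
Energy then arranges the molecules into crystalline layers but says nothing about how successive layers are placed, and columns form for an entropic reason.
Our aim is to prove this in an elementary way.

\subsection{Mathematical background}

The model is the third of five introduced in 1979 by Heilmann--Lieb~\cite{HL}.
They showed that it is reflection positive and deduced orientational order at low temperature.
They also observed that a Peierls argument orders its planar version, and asked how many phases there are in three dimensions.
In 2026, He~\cite{He} showed that there are twelve.
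That proof classifies the lowest-energy defects that join two layers, with three cases according to the sign of $\mu$.
It compares misaligned and aligned layers through a repair map, on a length scale exponentially large in $\beta$, and assembles the estimates using the strongly percolating sets of Hadas--Peled~\cite{HP}.
We know of no other proof.

The selection of ground states by their excitations is the subject of the general theory of Bricmont--Slawny~\cite{BS}, and was treated with chessboard estimates, for continuous spins, by Biskup--Chayes--Nussinov~\cite{BCN}.
We start instead from the familiar principle that, in a reflection-positive system, mirror-symmetric stacking is at least as favorable as any other.
A recent comparison of this kind is that of Chen--Ran~\cite{CR} for ice.
The work lies in excluding a tie.

\subsection{Model and main results}

We keep the notation of~\cite{He}.
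The set of plaquettes of $\Z^3$ is $\F$, and a plaquette is identified with its center when coordinates are needed.
A \textbf{configuration} is a set $\sigma\subseteq\F$ of pairwise vertex-disjoint plaquettes, also viewed as a function $\F\to\set{0,1}$.
Its elements are called \textbf{occupied} plaquettes or \textbf{tetramers}, and the vertices they leave uncovered are \textbf{vacancies}.
The set of configurations is $\Omega$.
A \textbf{link} is a pair of coplanar plaquettes whose centers differ by $\pm2\ve_i$ for some $i$.
The formal Hamiltonian is
\begin{equation}\label{eq:H}
H(\sigma)=-\mu\abs{\sigma}-a\cdot\#\set{\text{links with both plaquettes in }\sigma},
\end{equation}
and $\beta$ is the inverse temperature.
A Gibbs measure is \textbf{periodic} if some full-rank sublattice of $\Z^3$ leaves it invariant.

Coordinate indices are read modulo $3$.
Let $\cO=\set{x_1x_2,x_2x_3,x_3x_1}$ and $\cP=(\Z/2\Z)^2$.
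A plaquette $t$ parallel to the $x_ix_{i+1}$-plane has \textbf{orientation} $x_ix_{i+1}$ and \textbf{parity} $(t_i-\frac12,t_{i+1}-\frac12)\bmod 2$.
The \textbf{columnar configuration} $g_{o,p}$ consists of all plaquettes of orientation $o\in\cO$ and parity $p\in\cP$.
Write $\eta_z$ for the translation by $z$, and let $\varphi(x_1,x_2,x_3)=(x_3,x_1,x_2)$.

\begin{theorem}[Discotic columnar order]\label{thm:main}
There are absolute constants $b_0\ge16$ and $C$ with the following property.
Suppose that $a>0$, $\mu+2a>0$, and $b\coloneqq\beta\min\set{a,\mu+2a}\ge b_0$.
Then there are Gibbs measures $\P_{o,p}$, for $o=x_ix_{i+1}\in\cO$ and $p\in\cP$, such that:
\begin{enumerate}[label=(\alph*)]
\item\label{it:a} $\P_{o,p}$ is extremal and invariant under $2\Z\ve_i\oplus2\Z\ve_{i+1}\oplus\Z\ve_{i+2}$.
\item\label{it:b} $\P_{o,p}\bigl(\sigma(t)\ne g_{o,p}(t)\bigr)\le Ce^{-2\beta a}$ for every $t\in\F$.
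\item\label{it:c} If $A,B\subseteq\F$ and $f,h:\Omega\to[-1,1]$ are measurable functions of $\sigma|_A$ and $\sigma|_B$, respectively, then
\[
\abs{\Cov_{\P_{o,p}}(f,h)}\le2\sum_{s\in A}\sup_{t\in B}e^{-b\norm{s-t}_1/16}.
\]
\item\label{it:d} $\varphi^k\eta_z\P_{o,p}=\P_{x_{i+k}x_{i+k+1},\,p+(z_i,z_{i+1})}$ for every $z\in\Z^3$ and $k\in\Z$.
\item\label{it:e} The periodic Gibbs measures are the convex combinations of the twelve measures $\P_{o,p}$.
\end{enumerate}
Moreover, $\P_{o,p}$ is the only extremal periodic Gibbs measure under which each plaquette of $g_{o,p}$ is occupied with probability greater than $1/2$.
\end{theorem}

This contains~\cite[Theorem~1.1]{He}, including its uniqueness assertion.
There, $\mu$ and $a$ are fixed before $\beta$ is taken large, the error in~\ref{it:b} is $O(e^{-\beta a/2})$, and the decay in~\ref{it:c} along the layers is proved only on a scale exponentially large in $\beta$.
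Our proof takes from the literature only the chessboard estimate on a torus (Theorem~\ref{thm:chessboard}), Chernoff's bound, and the textbook facts about Gibbs measures listed in Section~\ref{sec:gibbs}.

\subsection{Proof strategy}

\paragraph{Three orientations}
The links split $\F$ into copies of $\Z^2$, which we call sheets.
On each sheet the attraction is an Ising interaction, whose domain walls cost $\lambda=e^{-\beta a/2}$ per unit length.
Adding bond variables in the manner of Fortuin--Kasteleyn and Edwards--Sokal~\cite{FK,ES} lets us apply the chessboard estimate to single vertices; see Chayes--Machta~\cite{CM} for an earlier combination of such variables with reflection positivity.
The resulting Peierls bound loses nothing in the power of $\lambda$.
It shows that every sheet is either mostly full or mostly empty, and that the full sheets form a stack of parallel layers.

\paragraph{Four parities}
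Two horizontal tetramers that occupy opposite faces of a unit cube can be turned upright at a cost of at most $\lambda^{16}$.
Consider the event that a large square in \emph{one} layer is mostly covered by tetramers of one parity, but that the density of upright cubes just above it is at most $\lambda^{16}/8$.
Reflecting this event stacks the layer on copies of itself, which creates many cubes that could be turned upright and are not.
By the chessboard estimate the event is therefore unlikely, whatever the next layer may be.
If the next layer has a different parity, however, an upright cube requires domain walls of total length at least $18$, so the event is likely.
Hence the parities agree.

The upright cube is one of the defects of~\cite{He}, and the gain from inserting such defects also drives the repair map there.
Here it does not matter whether it is the cheapest defect, since it is never compared with any other.

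\paragraph{Twelve phases}
As in~\cite{He}, we finish with van den Berg's disagreement percolation~\cite{vdB}.
The estimate it requires is already available from the first step.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} sets up the chessboard estimate, and Section~\ref{sec:defects} derives the Peierls bound.
Sections~\ref{sec:orient}, \ref{sec:parity}, and~\ref{sec:final} carry out the three steps above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

The links are the edges of a graph on $\F$, whose components we call \textbf{sheets}.
A sheet consists of the plaquettes of one parity in one lattice plane.
It is isomorphic to $\Z^2$ and covers each vertex of its plane exactly once.
Following~\cite{He}, a link is \textbf{broken} if exactly one of its plaquettes is occupied, and two plaquettes are \textbf{$\ddag$-adjacent} if they share a vertex or form a link.
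Put
\[
\lambda\coloneqq e^{-\beta a/2},\qquad\nu\coloneqq e^{-\beta(\mu+2a)/4},\qquad\eps\coloneqq e^{-b/4}.
\]
We always assume that $b\ge b_0$, with $b_0$ a sufficiently large absolute constant.
In particular, $\max\set{8\lambda,\nu}\le\eps$.
The letter $C$ denotes absolute constants that may change from line to line, and $\P(f)$ is the expectation of $f$ under $\P$.

\subsection{The Hamiltonian and Gibbs measures}\label{sec:gibbs}

For an integer $\ell\ge1$ and an even $N\ge6$, let $\T=(\Z/\ell N\Z)^2\times(\Z/N\Z)$, and let $\P_\T$ be the probability measure proportional to $e^{-\beta H}$ on the configurations of $\T$.
A configuration of $\T$ with $k$ linked pairs of tetramers has $\abs{\T}-4\abs{\sigma}$ vacancies and $4\abs{\sigma}-2k$ broken links.
This gives the shifted form of the weights used in~\cite{He}:
\begin{equation}\label{eq:weights}
\P_\T(\sigma)\propto\nu^{\#\text{vacancies}}\,\lambda^{\#\text{broken links}}.
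\end{equation}

A probability measure on $\Omega$ is a \textbf{Gibbs measure} if, for each finite $K\subseteq\F$, the conditional law of $\sigma|_K$ given $\sigma|_{\F\setminus K}$ is proportional to $e^{-\beta H}$ on the admissible choices, where only the terms of~\eqref{eq:H} involving $K$ are kept.
This conditional law depends only on the plaquettes $\ddag$-adjacent to $K$.
We use three standard facts~\cite[Chapters~4 and~7]{Georgii}.
A $\Z^3$-invariant Gibbs measure exists, as a limit of torus measures.
Conditioning a Gibbs measure on a tail event of positive probability gives a Gibbs measure.
A Gibbs measure is extremal if and only if it is tail trivial.

We also need the usual comparison of boundary conditions.
Identify the vertices of $\T$ with those of the box $\Lambda=[0,\ell N)^2\times[0,N)$ in $\Z^3$.
If $\P$ is a Gibbs measure and the event $E$ depends only on plaquettes with all four vertices in $\Lambda$, then
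\begin{equation}\label{eq:compare}
\P(E)\le e^{O(N^2)}\,\P_\T(E),
\end{equation}
with an implied constant depending only on $\ell,\beta,\mu,a$.
Indeed, deleting the tetramers that cover a boundary vertex of $\Lambda$ is an at most $e^{O(N^2)}$-to-one operation, changes $H$ by $O(N^2)$, and leaves a configuration compatible with every boundary condition.
So the partition functions for all boundary conditions, the periodic one included, agree up to factors $e^{O(N^2)}$.
Also, any configuration inside $\Lambda$ is admissible on $\T$, and its energies under different boundary conditions differ by $O(N^2)$.
These two observations give~\eqref{eq:compare}.

\subsection{Reflection positivity and the chessboard estimate}

A \textbf{marked configuration} on $\T$ is a configuration in which some of the linked pairs of tetramers are declared \textbf{glued}.
The two facing sides of a glued pair are marked glued, and all other sides of tetramers are marked \textbf{free}.
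Assign the weight
\begin{equation}\label{eq:marked}
\nu^{\#\text{vacancies}}\,\lambda^{\#\text{free sides}}\,(1-\lambda^2)^{\#\text{glued pairs}}.
\end{equation}
When we sum over the marks, a linked pair of tetramers contributes $\lambda^2+(1-\lambda^2)=1$ and a broken link contributes $\lambda$.
By~\eqref{eq:weights}, normalizing~\eqref{eq:marked} thus gives an extension of $\P_\T$, which we denote by the same symbol.
The normalizing constant is at least $1$, the total weight of a columnar configuration.

The \textbf{tile} at a vertex $v$ records either that $v$ is vacant, or the tetramer covering $v$ together with the marks of its two sides that contain $v$.
Give a vacant tile the weight $\nu$, and a tile with $k$ free sides the weight $\lambda^{k/2}(1-\lambda^2)^{(2-k)/4}$.
Since each side contains two vertices, \eqref{eq:marked} is the product of the weights of all tiles.

\begin{lemma}[Reflection positivity]\label{lem:RP}
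Let $\theta$ be the reflection of $\T$ in an antipodal pair of planes $x_i\in\frac12+\Z$.
Then $\P_\T$ is $\theta$-invariant, and $\P_\T(f\cdot\theta f)\ge0$ for each real function $f$ of the tiles in one of the two halves.
\end{lemma}

\begin{proof}
Invariance is clear.
Let $\xi$ list the tetramers cut by the planes, the marks of their cut sides, and the glued pairs whose two tetramers lie in opposite halves.
Then $\xi$ is fixed by $\theta$ and can be read from the tiles of either half.
If two marked configurations have the same $\xi$, one half of the first and the other half of the second fit together into a marked configuration.
As the weight is a product over tiles, the two halves are conditionally independent given $\xi$, with mirror-image laws.
Therefore $\P_\T(f\cdot\theta f)=\P_\T\bigl(\P_\T(f\mid\xi)^2\bigr)\ge0$.
\end{proof}

\begin{theorem}[{Chessboard estimate, \cite[Section~4]{FILS}, \cite[Section~5]{Biskup}}]\label{thm:chessboard}
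Let $N$ be even, and let $(s_z)_{z\in(\Z/N\Z)^3}$ be random variables with values in a finite set $\Sigma$.
Suppose that, for every reflection $\theta$ of $(\Z/N\Z)^3$ in planes bisecting edges, their law is $\theta$-invariant and $\E[f\cdot\theta f]\ge0$ for all real functions $f$ of the variables in one half.
Then, for all $A\subseteq(\Z/N\Z)^3$ and $\Sigma_z\subseteq\Sigma$,
\[
\Pr(s_z\in\Sigma_z\text{ for all }z\in A)\le\prod_{z\in A}\Pr(s_y\in\Sigma_z\text{ for all }y)^{1/N^3}.
\]
\end{theorem}

Our torus is the disjoint union of $N^3$ copies $\tau_zL$, $z\in(\Z/N\Z)^3$, of the \textbf{slice}
\[
L\coloneqq\set{0,\dots,\ell-1}^2\times\set{0}.
\]
Here, with $(\ell_1,\ell_2,\ell_3)=(\ell,\ell,1)$, the map $\tau_z$ sends $x_i$ to $\ell_iz_i+x_i$ if $z_i$ is even, and to $\ell_iz_i+\ell_i-1-x_i$ if $z_i$ is odd.
Let $s_z$ be the collection of tiles seen in $L$ after applying $\tau_z^{-1}$ to the marked configuration.
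A reflection between slices acts on $(s_z)$ by reflecting the index $z$, so Lemma~\ref{lem:RP} verifies the hypothesis of Theorem~\ref{thm:chessboard}.
Hence, for events $E_z$ determined by the tiles in $L$,
\begin{equation}\label{eq:chess}
\P_\T\Bigl(\bigcap_{z\in A}\tau_zE_z\Bigr)\le\prod_{z\in A}\norm{E_z},
\qquad\text{where }\norm{E}\coloneqq\P_\T\Bigl(\bigcap_{y}\tau_yE\Bigr)^{1/N^3}.
\end{equation}

\subsection{From the torus to periodic Gibbs measures}

Hadas--Peled~\cite[Section~3]{HP} showed that chessboard bounds pass to all periodic Gibbs measures; a related argument is due to Biskup--Koteck\'y~\cite{BK}.
We prove the version that we need.

\begin{lemma}\label{lem:repeat}
Let $\pi,q\ge0$.
Suppose that, for arbitrarily large $n$, there are events $E_1,\dots,E_n$ of probability $\pi$, any $k\ge0$ of which occur together with probability at most $K_nq^k$, where $K_n^{1/n}\to1$.
Then $\pi\le q$.
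\end{lemma}

\begin{proof}
For $x>0$, Jensen's inequality and an expansion of the product give
\[
(1+x)^{n\pi}\le\E\prod_{j=1}^n(1+x\one_{E_j})\le K_n(1+xq)^n.
\]
Thus $\pi\log(1+x)\le\log(1+xq)$.
Divide by $x$ and let $x\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Fix $\ell\ge1$, $q>0$, an even $m\ge2$, and an event $E\subseteq\Omega$ depending on finitely many plaquettes.
Suppose that, for all large multiples $N$ of $m$ and all $k$, the translates of $E$ by any $k$ vectors of $m\Z^3$ that are distinct in $\T$ occur together with $\P_\T$-probability at most $q^k$.
Then $\P(E)\le q$ for every periodic Gibbs measure $\P$.
\end{lemma}

\begin{proof}
Replacing $m$ by a multiple, assume that $\P$ is $m\Z^3$-invariant.
Consider the vectors of $m\Z^3$ that move the plaquettes on which $E$ depends into $\Lambda$.
Their number $n$ is of order $N^3$.
By~\eqref{eq:compare}, Lemma~\ref{lem:repeat} applies to the corresponding translates of $E$, with $\pi=\P(E)$ and $K_n=e^{O(N^2)}$.
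\end{proof}

\section{Ground states and defects}\label{sec:defects}

In this section we bound the probability of any prescribed set of broken links and vacancies.
We then attach to each configuration a background, which will turn out to be the ground state that it resembles.

\subsection{The Peierls bound}

\begin{proposition}\label{prop:peierls}
Let $\P$ be a periodic Gibbs measure, and let $M$ be an $\eta_{2\ve_1}$-invariant event with $\P(M)>0$, for example $M=\Omega$.
For all finite sets $F$ of links and $V$ of vertices,
\[
\P(\text{all of $F$ is broken and all of $V$ is vacant}\mid M)\le(8\lambda)^{\abs{F}}\nu^{\abs{V}}.
\]
\end{proposition}

\begin{proof}
Call the event $D$ and the right-hand side $q$.
We first work on the torus with $\ell=1$, so that $L$ is a single vertex.
If $E$ prescribes the tile there, and this tile has weight $w$, then $\bigcap_y\tau_yE$ contains at most one marked configuration, of weight $w^{N^3}$.
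The normalizing constant is at least $1$, so $\norm{E}\le w$.
By~\eqref{eq:chess}, the probability of seeing prescribed tiles at any set of vertices is at most the product of their weights.

There are at most $2^{\abs{F}}$ ways, consistent with $D$, to choose the occupied plaquette of each link in $F$.
Each choice designates $\abs{F}$ distinct sides of tetramers, all of which must be free.
If a vertex $v$ lies on $k_v\ge1$ of these sides, then $v\notin V$, and there are at most two possible tiles at $v$, each of weight at most $\lambda^{k_v/2}$.
Since $\sum_vk_v=2\abs{F}$, we get
\[
\P_\T(D)\le2^{\abs{F}}\cdot2^{2\abs{F}}\lambda^{\abs{F}}\nu^{\abs{V}}=q.
\]

Take an even $m$ such that $\P$ is $m\Z^3$-invariant and the translates of $(F,V)$ by $m\Z^3$ are disjoint.
An intersection of $k$ such translates of $D$ is again an event of the same form, with $q^k$ in place of $q$.
Lemma~\ref{lem:transfer} therefore gives $\P(D)\le q$, which is the case $M=\Omega$.

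For general $M$, the translates of $D$ by $m\ve_1,2m\ve_1,\dots,nm\ve_1$ have equal probabilities under $\P(\cdot\mid M)$.
By the case just proved, any $k$ of them occur together with conditional probability at most $q^k/\P(M)$.
Lemma~\ref{lem:repeat} gives $\P(D\mid M)\le q$.
\end{proof}

\subsection{Contours and the background}

A \textbf{cluster} of $\sigma$ is a component of a sheet after its broken links are deleted.
A cluster is either entirely occupied or entirely unoccupied.
The \textbf{background} $g(\sigma)\subseteq\F$ is the union of the sheets that contain an infinite occupied cluster.
The map $g$ is tail measurable and commutes with the symmetries of $\Z^3$.
Below, we identify the links of a sheet with the edges of its dual square lattice.

\begin{lemma}\label{lem:contours}
Under a periodic Gibbs measure, the following hold almost surely.
\begin{enumerate}[label=(\roman*)]
\item Each finite cluster $K$ is surrounded by a dual circuit of broken links, each of which has an endpoint in $K$.
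We call it the \textbf{contour} of $K$.
\item\label{it:finite} Each plaquette of $\sigma\triangle g(\sigma)$ belongs to a finite cluster.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:peierls}, a given dual vertex starts a self-avoiding path of $n$ broken links with probability at most $(32\lambda)^n$.
So, almost surely, there is no infinite such path.

Let $K$ be a cluster whose complement in its sheet has an infinite component $U$.
Both $U$ and its complement $U^c\supseteq K$ in the sheet are connected, and every link between them is broken and has an endpoint in $K$.
In the dual lattice these links form a nonempty graph with even degrees and no infinite self-avoiding path, so they contain a circuit.
This circuit separates no two plaquettes of $U$ and no two of $U^c$.
Its interior is finite and nonempty, and hence equals $U^c$.
Thus $K$ is finite and surrounded by the circuit.

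This proves (i), and shows that no sheet has two infinite clusters.
A plaquette of $\sigma\setminus g(\sigma)$ has a finite cluster by the definition of $g$.
A plaquette of $g(\sigma)\setminus\sigma$ has a finite cluster because the only infinite cluster of its sheet is occupied.
\end{proof}

At most $n3^n$ dual circuits of length $n$ surround a given plaquette.
Every circuit has length at least $4$, and one that surrounds two plaquettes has length at least $6$.
We will combine these remarks with Proposition~\ref{prop:peierls} through the bound
\begin{equation}\label{eq:sum}
\sum_{n\ge k}n3^n(8\lambda)^n\le C\lambda^k,\qquad k\in\set{4,6}.
\end{equation}

\section{Orientational symmetry breaking}\label{sec:orient}

A subset of $\F$ is \textbf{layered} if, for some $o\in\cO$, it consists of exactly one sheet from each lattice plane of orientation $o$.
Such a set is a configuration with no vacancies and no broken links.

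\begin{proposition}[Three orientations]\label{prop:layered}
Under a periodic Gibbs measure, $g(\sigma)$ is almost surely layered.
\end{proposition}

A \textbf{defect} of $\sigma$ is a vacancy or a finite cluster.
Its \textbf{support} is the vacant vertex, or the set of vertices of the plaquettes in the cluster.
A vertex is \textbf{bad} for $\sigma$ if it lies in the support of a defect.
We state the next lemma for two samples, since Section~\ref{sec:final} uses it in that form.

\begin{lemma}\label{lem:paths}
Let $\sigma,\sigma'$ be independent samples from two periodic Gibbs measures, and let $u\in\Z^3$ and $r\ge0$.
With probability at least $1-\eps^{r/4}$, there is no nearest-neighbor path from $u$ to a vertex $v$ with $\norm{u-v}_1\ge r-1$ on which every vertex is bad for $\sigma$ or for $\sigma'$.
In particular, there is almost surely no infinite connected set of such vertices.
\end{lemma}

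\begin{proof}
Let the \textbf{size} of a defect be $1$ for a vacancy, and the length of the contour for a cluster.
A cluster that meets $k$ rows and $k'$ columns of its sheet has size at least $2k+2k'$, and its support has $\norm{\cdot}_1$-diameter at most $2k+2k'-2$.
So the support of any defect of size $n$ has diameter at most $n-1$.

Given a path as in the statement, put $u_1=u$.
Having defined $u_j$, choose a defect $D_j$ of $\sigma$ or $\sigma'$ whose support contains $u_j$, and let $n_j$ be its size.
Stop if this support contains $v$.
Otherwise, let $u_{j+1}$ be the vertex that follows the last visit of the path to this support.
The defects $D_j$ are distinct, $\norm{u_{j+1}-u_j}_1\le n_j$, and their total size $n=\sum_jn_j$ is at least $\norm{u-v}_1+1\ge r$.

For each $j$, record $u_j$, the sample to which $D_j$ belongs, and its vacancy or contour.
A vertex lies on twelve plaquettes.
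Hence, given $u_j$ and $n_j$, there are at most
\[
2\cdot12n_j3^{n_j}\cdot(2n_j+1)^3\le C^{n_j}
\]
choices for the sample, the vacancy or contour, and $u_{j+1}$.
Summing over the compositions of $n$, there are at most $(2C)^n$ records of total size $n$.

A link has two endpoints, so it lies on the contours of at most two clusters of a given sample.
Each record that can occur therefore prescribes at least $n/2$ vacancies and broken links in the two samples together.
By Proposition~\ref{prop:peierls} and independence, these are all present with probability at most $\eps^{n/2}$.
For large $b_0$, the total probability is at most
\[
\sum_{n\ge\max\set{r,1}}(2C\sqrt\eps)^n\le\sum_{n\ge\max\set{r,1}}2^{-n}\eps^{n/4}\le\eps^{r/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:layered}]
Consider a vertex that is not bad for $\sigma$.
It is not vacant, and by Lemma~\ref{lem:contours}\ref{it:finite}, $\sigma$ and $g(\sigma)$ agree on the plaquettes containing it.
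So it is covered by exactly one sheet of $g(\sigma)$.
By Lemma~\ref{lem:paths}, almost surely every axis-parallel lattice line contains such a vertex.

Two distinct sheets that are coplanar or nonparallel cover a common line, so they cannot both belong to $g(\sigma)$.
Thus $g(\sigma)$ is a nonempty union of parallel sheets in distinct planes.
Every lattice plane parallel to them contains a vertex that is not bad, and therefore carries one of them.
\end{proof}

\section{Partial translational symmetry breaking}\label{sec:parity}

We now show that all layers of the background have the same parity.

\begin{proposition}[Four parities]\label{prop:columnar}
Under a periodic Gibbs measure, $g(\sigma)$ is almost surely one of the twelve configurations $g_{o,p}$.
\end{proposition}

Call a unit cube of $\Z^3$ \textbf{flat} if its two faces perpendicular to $\ve_3$ are occupied, and \textbf{upright} if its two faces perpendicular to $\ve_1$ are occupied.
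Fix $p\in\cP$ and an odd $\ell\ge3$.
Let $S$ be the set of plaquettes of parity $p$ with all four vertices in the slice $L$, so that $\abs{S}=(\ell-1)^2/4$.
For $t\in S$, let $Q_t$ be the cube with bottom face $t$ and top face $t+\ve_3$.
Define
\[
E_\ell\coloneqq\set[\Big]{\#\set{t\in S: t\in\sigma}\ge\tfrac34\abs{S}}
\cap\set[\Big]{\#\set{t\in S: Q_t\text{ is upright}}\le\tfrac18\lambda^{16}\abs{S}}.
\]
Every plaquette involved has a vertex in $L$, so $E_\ell$ is determined by the tiles in $L$.
We will let $\ell\to\infty$ at fixed temperature.

\subsection{A crystalline slice carries many upright cubes}

\begin{lemma}\label{lem:many}
Every periodic Gibbs measure $\P$ satisfies $\P(E_\ell)\le\exp(-\lambda^{16}\abs{S}/64)$.
\end{lemma}

\begin{proof}
The translations by $2\ell\Z^3$ are among the maps $\tau_z$.
By~\eqref{eq:chess} and Lemma~\ref{lem:transfer} with $m=2\ell$, it suffices to prove the same bound for $\norm{E_\ell}$, for every $N$.

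When $z_3$ is even, $\tau_z$ and $\tau_{z+\ve_3}$ map $Q_t$ to the same cube, and they map $t$ to its bottom and top faces, respectively.
As $z$ and $t\in S$ vary, we obtain $J=\abs{S}N^3/2$ pairwise vertex-disjoint cubes of $\T$.
On the event $\bigcap_y\tau_yE_\ell$, at least $3J/4$ of their bottom faces and at least $3J/4$ of their top faces are occupied, so at least $J/2$ of the cubes are flat.
The maps $\tau_y$ preserve uprightness, so at most $\lambda^{16}J/8$ of the cubes are upright.

Let $\cQ$ be the set of those among the $J$ cubes that are flat or upright.
Condition the unmarked configuration on $\cQ$ and on all tetramers that are not faces of cubes in $\cQ$.
All $2^{\abs{\cQ}}$ ways of making these cubes flat or upright are then admissible.
Turning a flat cube upright preserves the number of tetramers and destroys at most eight linked pairs, so it multiplies $e^{-\beta H}$ by at least $e^{-8\beta a}=\lambda^{16}$.
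Each cube of $\cQ$ is therefore upright with probability at least $\lambda^{16}/2$, whatever the states of the others.
Thus the number of upright cubes stochastically dominates a binomial variable $Y$ with parameters $\abs{\cQ}$ and $\lambda^{16}/2$.

If $\abs{\cQ}\ge J/2$, then $\E Y\ge\lambda^{16}J/4$.
Chernoff's bound $\Pr(Y\le\frac12\E Y)\le e^{-\E Y/8}$ now gives
\[
\norm{E_\ell}^{N^3}=\P_\T\Bigl(\bigcap_y\tau_yE_\ell\Bigr)\le e^{-\lambda^{16}J/32}=e^{-\lambda^{16}\abs{S}N^3/64}.\qedhere
\]
\end{proof}

\subsection{Mismatched layers allow few upright cubes}

Fix $p'\ne p$.
Let $M$ be the event that $g(\sigma)$ is layered with orientation $x_1x_2$, and has parity $p$ in the plane $x_3=0$ and parity $p'$ in the plane $x_3=1$.
This event is $\eta_{2\ve_1}$-invariant.

\begin{lemma}\label{lem:few}
If $\P$ is a periodic Gibbs measure with $\P(M)>0$, then $\P(E_\ell\mid M)\ge1/2$.
\end{lemma}

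\begin{proof}
Let $t\in S$, and suppose that $M$ occurs, so that $t\in g(\sigma)$.
If $t$ is unoccupied, then by Lemma~\ref{lem:contours} it is surrounded by a contour.
Proposition~\ref{prop:peierls} and~\eqref{eq:sum} give
\[
\P(t\notin\sigma\mid M)\le C\lambda^4.
\]

If $Q_t$ is upright, then Lemma~\ref{lem:contours} supplies four contours.
\begin{itemize}
\item The two occupied faces of $Q_t$ are not in $g(\sigma)$. Each is surrounded by a contour, of length at least $4$.
\item The plaquette $t\in g(\sigma)$ is unoccupied. It is surrounded by a contour, of length at least $4$.
\item The top face of $Q_t$ has parity $p\ne p'$, so it meets two linked plaquettes of $g(\sigma)$ in the plane $x_3=1$. Both are unoccupied, by the hard-core constraint. They lie in one finite cluster, whose contour has length at least $6$.
\end{itemize}
These contours surround plaquettes determined by $t$ and $p'$.
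They lie in four different sheets, so they share no link.
A union bound over the four circuits, with Proposition~\ref{prop:peierls} and~\eqref{eq:sum}, gives
\[
\P(Q_t\text{ is upright}\mid M)\le C\lambda^{4+4+4+6}=C\lambda^{18}.
\]
Applying Markov's inequality to the numbers of unoccupied plaquettes and of upright cubes, we obtain $\P(E_\ell^c\mid M)\le4C\lambda^4+8C\lambda^2\le1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:columnar}]
By Lemmas~\ref{lem:many} and~\ref{lem:few}, $\P(M)\le2\P(E_\ell)\to0$ as $\ell\to\infty$.
So $\P(M)=0$ for all $p\ne p'$ and all periodic Gibbs measures $\P$.
This class of measures is preserved by translations and by $\varphi$, so the same holds for any two consecutive planes of any orientation.
The claim now follows from Proposition~\ref{prop:layered}.
\end{proof}

\section{Discotic columnar order}\label{sec:final}

It remains to show that the background determines the measure.
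We use the exchange argument of van den Berg~\cite{vdB}, in the form that also bounds covariances (see~\cite{vdBS} and~\cite[Theorem~8.2]{HP}), and include its proof.

\begin{proposition}[Twelve phases]\label{prop:unique}
For each $(o,p)$, there is at most one periodic Gibbs measure under which $g(\sigma)=g_{o,p}$ almost surely.
Such a measure is extremal and satisfies the bound of Theorem~\ref{thm:main}\ref{it:c}.
\end{proposition}

\begin{proof}
Let $\sigma,\sigma'$ be independent samples from two such measures $\P,\P'$.
Each plaquette of $\sigma\triangle\sigma'$ lies in $\sigma\triangle g_{o,p}$ or in $\sigma'\triangle g_{o,p}$, so its vertices are bad for $\sigma$ or for $\sigma'$ by Lemma~\ref{lem:contours}\ref{it:finite}.
The vertices of a $\ddag$-connected set of plaquettes form a connected subset of $\Z^3$.
By Lemma~\ref{lem:paths}, all $\ddag$-components of $\sigma\triangle\sigma'$ are thus almost surely finite.

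Let $A,B,f,h$ be as in Theorem~\ref{thm:main}\ref{it:c}, with $A$ finite for now.
Let $\cC$ be the union of the $\ddag$-components of $\sigma\triangle\sigma'$ that meet $A$, and fix a finite $K\subseteq\F\setminus B$.
The event $\set{\cC=K}$ forces $\sigma$ and $\sigma'$ to agree on $A\setminus K$ and on the plaquettes outside $K$ that are $\ddag$-adjacent to $K$.
Given any values of the two samples outside $K$ that agree in this way, $\sigma|_K$ and $\sigma'|_K$ are independent and identically distributed.
Exchanging them preserves $\set{\cC=K}$ and $h(\sigma)$, and exchanges $f(\sigma)$ with $f(\sigma')$.
So $(f(\sigma)-f(\sigma'))h(\sigma)\one_{\cC=K}$ has mean zero.
Summing over $K$ gives
\begin{equation}\label{eq:swap}
\abs{\P(fh)-\P'(f)\P(h)}\le2\,(\P\otimes\P')(\cC\cap B\ne\varnothing).
\end{equation}
Taking $B=\varnothing$ and $h=1$ shows that $\P=\P'$.

For $s\in A$, fix a vertex $u$ of $s$ and put $r=\inf_{t\in B}\norm{s-t}_1$.
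Any $t\in B$ is the average of its four vertices, so one of them, $v$, satisfies $\norm{u-v}_1\ge\norm{u-t}_1\ge r-1$.
By Lemma~\ref{lem:paths}, $s$ is joined to $B$ by a $\ddag$-path in $\sigma\triangle\sigma'$ with probability at most $\eps^{r/4}=e^{-br/16}$.
Together with~\eqref{eq:swap}, this proves the covariance bound for finite $A$.
For infinite $A$, apply it to $\P(f\mid\sigma|_{A'})$ with finite $A'\uparrow A$, and use martingale convergence.

Finally, a tail event is determined by $\sigma|_B$ for every cofinite $B$.
By the covariance bound it is independent of every event depending on finitely many plaquettes, and hence trivial.
So $\P$ is extremal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The twelve events $\set{g(\sigma)=g_{o,p}}$ are disjoint, $2\Z^3$-invariant tail events.
By Proposition~\ref{prop:columnar}, any periodic Gibbs measure is a convex combination of its conditionings on those of them that have positive probability.
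These conditionings are again periodic Gibbs measures.

Since a periodic Gibbs measure exists, at least one $g_{o,p}$ is the almost sure background of a periodic Gibbs measure.
For $o=x_ix_{i+1}$ we have
\[
\varphi^k\eta_z\,g_{o,p}=g_{x_{i+k}x_{i+k+1},\,p+(z_i,z_{i+1})},
\]
so the symmetries act transitively on the twelve columnar configurations, and each of them is such a background.
Let $\P_{o,p}$ be the corresponding measure, which is unique by Proposition~\ref{prop:unique}.

The decomposition above is now~\ref{it:e}.
Uniqueness and the last display give~\ref{it:d}, of which the invariance in~\ref{it:a} is a special case.
Extremality and~\ref{it:c} are part of Proposition~\ref{prop:unique}.
If $\sigma(t)\ne g_{o,p}(t)$, then $t$ is surrounded by a contour by Lemma~\ref{lem:contours}.
By Proposition~\ref{prop:peierls} and~\eqref{eq:sum}, this has probability at most $C\lambda^4=Ce^{-2\beta a}$, which is~\ref{it:b}.

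Lastly, by~\ref{it:e}, an extremal periodic Gibbs measure equals some $\P_{o',p'}$.
If $(o',p')\ne(o,p)$, then $g_{o',p'}$ and $g_{o,p}$ are disjoint, so by~\ref{it:b} each plaquette of $g_{o,p}$ is occupied with probability at most $Ce^{-2\beta a}<1/2$.
This proves the final assertion.
\end{proof}

\end{document}
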